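\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\wg}{w\gamma}
\newcommand{\sq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\symd}{\mathbin{\triangle}}
\newcommand{\haz}{\widehat}
\newcommand{\GMM}{\mathit{GMM}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

\begin{center}
{\Large A short proof of the existence of increasing shape flows}
\end{center}
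\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We give a short proof of the theorem of Bucur, Buttazzo and Stefanelli on generalized minimizing movements of shapes driven by a decreasing functional. The limit in the time step is taken by applying the classical Helly theorem to local integrals of {\it torsion functions}, which treats all times at once. An example shows that identifying the limit shapes up to negligible sets, as in the original proof, is necessary for the statement to hold.
\end{abstract}

\bigskip

\section{Introduction}\label{sintr}

A typical problem in shape optimization asks to minimize a cost $F(\Om)$ among the subdomains of a bounded open set $D\subset\R^d$. Optimal domains often fail to exist. By a theorem of Buttazzo and Dal Maso \cite{bdm93}, they do exist under a volume constraint when $F$ is suitably lower semicontinuous and decreases as the domain grows. The model costs are the {\it spectral functionals}
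$$F(\Om)=\Phi\big(\lambda_1(\Om),\dots,\lambda_k(\Om)\big),$$
where the $\lambda_j$ are the eigenvalues of the Dirichlet Laplacian and $\Phi$ is lower semicontinuous and increasing in each variable.

Bucur, Buttazzo and Stefanelli \cite{bbs12} showed that the same structure produces an evolution of domains. They run the implicit Euler scheme of De Giorgi \cite{dg93}, with the volume of the symmetric difference as a distance. Their result \cite[Thm.~4.1]{bbs12} states that a subsequence of the discrete flows converges at every time, in the weak $\gamma$ sense, and that every limit flow is increasing. (We refer throughout to the arXiv version of \cite{bbs12}.)

The delicate point is the convergence at every time, for which \cite{bbs12} adapts an argument of Mainik and Mielke \cite{mm05}. Helly's theorem is applied to the volume, and a subsequence is extracted on a countable dense set of times containing the jumps of the limit volume. A candidate limit is then built at the remaining times. Finally it is compared, through a semicontinuity estimate, with the limits of further subsequences that depend on the time.

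In Section \ref{sflow} we replace this construction by one observation. The torsion function of a growing set grows, so its integral over a fixed cube is a bounded monotone function of time, and countably many such integrals determine the torsion function. There are then no exceptional times, no candidate limit and no time-dependent subsequences. The semicontinuity estimate, which fails for general nested sequences (Remark \ref{rvol}), is not needed either. Beyond the basic facts on quasi-open sets, the proof uses the maximum principle, Rellich's theorem, Fatou's lemma and Helly's theorem for real functions. No result of \cite{bbs12} is used.

The statement depends on one convention. In \cite[Sec.~4.1]{bbs12} shapes that differ by a Lebesgue negligible set are regarded as equivalent, and the proof given there identifies the limit in this sense. We state the theorem accordingly. If one asked instead that the limit be the quasi-open part of a measurable set up to zero {\it capacity}, the existence statement would be false (Example \ref{ecrack}). Our proof does give convergence with this finer precision, to a flow of quasi-open sets.

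We end with the origin of the ingredients. Our treatment of a single Euler step is a shortened form of the one in \cite{bbs12}. Monotonicity in time as a source of compactness appears in \cite{dmt02} for cracks and in \cite{bb08,bbl08,mrt25} for debonding and other irreversible processes. Reducing a Helly theorem to the scalar one by a countable separating family of increasing functionals is also a known device; see \cite[Thm.~5.3]{meg14}. Our contribution is to apply it to the torsion functions in place of the volume. The later works \cite{hol20,ms22} on spectral flows deal with other settings, namely regular or convex domains and Schr\"odinger potentials, and we know of no other proof of the theorem.

\section{Preliminary tools}\label{stool}

\subsection{Quasi-open sets and torsion functions}

We fix a bounded open set $D\subset\R^d$ and use the standard language of capacity, for which we refer to \cite{bubu05,hepi05}. The abbreviations {\it q.e.} and {\it a.e.} mean up to a set of zero capacity and of zero Lebesgue measure, respectively. Functions in $H^1_0(D)$ are extended by zero and identified with their quasi-continuous representatives. An inequality between two such functions holds a.e. if and only if it holds q.e.

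The class $\A(D)$ of {\it quasi-open} subsets of $D$, taken up to zero capacity, consists of the sets $\{u>0\}$ with $0\le u\in H^1_0(D)$. For $\Om\in\A(D)$, the functions of $H^1_0(D)$ vanishing q.e. outside $\Om$ form the closed subspace $H^1_0(\Om)$. The {\it torsion function} $w_\Om$ is the unique solution of
\be\label{etors}
w_\Om\in H^1_0(\Om),\qquad\int_D\nabla w_\Om\cdot\nabla v\,dx=\int_D v\,dx\quad\forall v\in H^1_0(\Om).
\ee
The next lemma is the usual maximum principle.

\begin{lemm}[Comparison]\label{lcomp}
If $\Om_1\sq\Om_2$ q.e., then $0\le w_{\Om_1}\le w_{\Om_2}$. Moreover, the family $\{w_\Om:\Om\in\A(D)\}$ is bounded in $H^1_0(D)$.
\end{lemm}

\begin{proof}
Testing \eqref{etors} with the negative part $v=w_\Om^-$ gives $-\int|\nabla v|^2=\int v\ge0$, so $w_\Om\ge0$. Hence $v=(w_{\Om_1}-w_{\Om_2})^+$ lies between $0$ and $w_{\Om_1}$, and is admissible for both $\Om_1$ and $\Om_2$. Subtracting the two equations gives $\int|\nabla v|^2=0$. Finally, $\int|\nabla w_\Om|^2=\int w_\Om\le\int w_D$.
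\end{proof}

\subsection{Measurable sets and $\wg$-convergence}

Let $M(D)$ be the class of measurable subsets of $D$. The {\it quasi-open part} of $M\in M(D)$ is the set $\Om(M)\in\A(D)$ defined by
$$H^1_0\big(\Om(M)\big)=\tilde H^1_0(M):=\big\{u\in H^1_0(D)\ :\ u=0\hbox{ a.e. on }D\sm M\big\}.$$
Such a set exists. Indeed, if $(u_j)$ is dense in $\tilde H^1_0(M)$, the set $\bigcup_j\{u_j\ne0\}$ is quasi-open and a.e. contained in $M$. Every $u\in\tilde H^1_0(M)$ vanishes q.e. outside it, being the q.e. limit of a sequence chosen among the $u_j$.

For every $\om\in\A(D)$ we have
\be\label{emax}
\om\sq M\hbox{ a.e.}\quad\Longleftrightarrow\quad\om\sq\Om(M)\hbox{ q.e.},
\ee
because, writing $\om=\{u>0\}$ with $u\ge0$, both sides say that $u\in H^1_0(\Om(M))$. It follows that $\Om(M)$ is unique, that $\Om(M)\sq M$ a.e., and that $M\sq N$ a.e. implies $\Om(M)\sq\Om(N)$ q.e. It also follows that $\Om(\om)=\om$ a.e. for every $\om\in\A(D)$.

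\begin{defi}\label{dwg}
A sequence $(\Om_k)$ in $\A(D)$ \emph{$\wg$-converges} to $\Om\in\A(D)$ if $w_{\Om_k}$ converges weakly in $H^1_0(D)$ to a function $w$ with $\Om=\{w>0\}$ q.e. A sequence $(M_k)$ in $M(D)$ \emph{$\wg$-converges} to $M\in M(D)$ if $\Om(M_k)$ $\wg$-converges to a quasi-open set a.e. equal to $\Om(M)$.
\end{defi}

This convergence does not distinguish between measurable sets with the same quasi-open part. Inclusions between limits can therefore only refer to that part, and we call a curve $t\mapsto M(t)$ {\it increasing} if $\Om(M(s))\sq\Om(M(t))$ q.e. whenever $s\le t$.

\subsection{Minimizing movements}

A functional $F:\A(D)\to\,]-\infty,+\infty]$ is {\it decreasing} if $F(\Om_1)\ge F(\Om_2)$ whenever $\Om_1\sq\Om_2$ q.e. It is {\it $\wg$-lower semicontinuous} if $F(\Om)\le\liminf_kF(\Om_k)$ whenever $\Om_k$ $\wg$-converges to $\Om$. We put $\haz F(M)=F(\Om(M))$ for $M\in M(D)$.

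A {\it discrete flow} with step $\eps>0$ and initial set $M_0$ is a curve $M_\eps(t)=M_\eps^{[t/\eps]}$, $t\ge0$, where $[\cdot]$ is the integer part and
\be\label{eeuler}
M_\eps^0=M_0,\qquad M_\eps^{n+1}\in\argmin_{M\in M(D)}\Big\{\haz F(M)+\frac1{2\eps}|M\symd M_\eps^n|^2\Big\}.
\ee

\begin{defi}[Generalized minimizing movements]
Let $T>0$. A curve $M:[0,T]\to M(D)$ belongs to $\GMM(\haz F,\tau_{\wg},M_0)$ if there are $\eps_k\to0$ and discrete flows $M_{\eps_k}$ such that $M_{\eps_k}(t)$ $\wg$-converges to $M(t)$ for every $t\in[0,T]$.
\end{defi}

We use Helly's theorem in its classical form (see \cite[Ch.~VIII]{nat55}): {\it a uniformly bounded sequence of non-decreasing real functions on an interval has a subsequence that converges at every point.}

\section{Variational flows of shapes}\label{sflow}

\subsection{Existence and monotonicity}

\begin{theo}[Generalized minimizing movements of shapes]\label{tmain}
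Let $F:\A(D)\to\,]-\infty,+\infty]$ be decreasing and $\wg$-lower semicontinuous, and let $M_0\in M(D)$ satisfy $\haz F(M_0)<+\infty$. Then $\GMM(\haz F,\tau_{\wg},M_0)$ is non-empty and all its elements are increasing. More precisely:
\begin{enumerate}
\item[\rm a)] discrete flows exist for every $\eps>0$, and each of them satisfies $M_\eps^n\sq M_\eps^{n+1}$ a.e. for all $n$;
\item[\rm b)] every sequence of discrete flows $M_{\eps_k}$ with $\eps_k\to0$ has a subsequence along which, for every $t\ge0$, the sets $\Om(M_{\eps_k}(t))$ $\wg$-converge in $\A(D)$ to some $\om(t)$, and $\om\in\GMM(\haz F,\tau_{\wg},M_0)$;
\item[\rm c)] for $s\le t$ we have $\om(s)\sq\om(t)$ q.e., and $\Om(M(s))\sq\Om(M(t))$ q.e. for every $M\in\GMM(\haz F,\tau_{\wg},M_0)$.
\end{enumerate}
\end{theo}

\begin{proof}
a). Assume that $A=M_\eps^n$ satisfies $\haz F(A)<+\infty$, and let $G$ be the functional minimized in \eqref{eeuler}. Its infimum is finite, since it lies between $F(D)$ and $\haz F(A)$. By \eqref{emax} and the monotonicity of $F$,
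\be\label{ekey}
G(A\cup\om)\le F(\om)+\frac1{2\eps}|\om\sm A|^2\qquad\forall\om\in\A(D).
\ee

Take a minimizing sequence $(M_k)$. By Lemma \ref{lcomp} and Rellich's theorem we may assume that $w_{\Om(M_k)}\to w$ weakly in $H^1_0(D)$ and a.e. With $\om=\{w>0\}$ we then have $F(\om)\le\liminf_k\haz F(M_k)$. Since $w_{\Om(M_k)}$ vanishes a.e. outside $M_k$, almost every point of $\om$ belongs to $M_k$ for all large $k$. Fatou's lemma gives $|\om\sm A|\le\liminf_k|M_k\sm A|$. Thus \eqref{ekey} shows that $A\cup\om$ is a minimizer.

If $M$ is any minimizer, then $\haz F(M)<+\infty$, so the scheme can be continued. Moreover, \eqref{ekey} with $\om=\Om(M)$ yields $|M\symd A|\le|M\sm A|$, that is, $A\sq M$ a.e.

\medskip
b). Let $w_k(t)$ be the torsion function of $\Om(M_{\eps_k}(t))$. By a) and Lemma \ref{lcomp},
\be\label{eorder}
0\le w_k(s)\le w_k(t)\le w_D\qquad\hbox{for }s\le t.
\ee
For each dyadic cube $Q\subset\R^d$, the functions $t\mapsto\int_Qw_k(t)\,dx$ are therefore non-decreasing and uniformly bounded. There are countably many such cubes. By Helly's theorem and a diagonal extraction, along one subsequence these integrals converge for every $Q$ and every $t\ge0$.

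Fix $t$. This subsequence of $(w_k(t))$ is bounded in $H^1_0(D)$. Any two of its weak cluster points have the same integral over every dyadic cube, so they coincide. Hence it converges weakly to a function $w(t)$, which means that $\Om(M_{\eps_k}(t))$ $\wg$-converges to $\om(t):=\{w(t)>0\}$. Since $\Om(\om(t))=\om(t)$ a.e., the restriction of $\om$ to $[0,T]$ belongs to $\GMM(\haz F,\tau_{\wg},M_0)$.

\medskip
c). The inequalities \eqref{eorder} hold for all discrete flows and pass to weak limits. So the limit torsion functions always satisfy $\{w(s)>0\}\sq\{w(t)>0\}$ q.e., which is the first claim. For $M\in\GMM(\haz F,\tau_{\wg},M_0)$ it gives $\Om(M(s))\sq\Om(M(t))\sq M(t)$ a.e., and \eqref{emax} gives the second.
\end{proof}

\subsection{Remarks and examples}

Nothing below is needed for the proof of Theorem \ref{tmain}. The examples are set in dimension one, where points have positive capacity and quasi-open sets are open.

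\begin{rema}{\bf Other schemes.}
In b) and c), the compactness and the monotonicity rely only on the fact that the approximating sets grow with time. They hold unchanged for variable time steps, time-dependent costs or other dissipations, provided the discrete flows exist and are increasing.
\end{rema}

\begin{rema}\label{rvol}{\bf Volume does not control $\wg$-limits.}
At the times outside the chosen countable set, the proof in \cite{bbs12} bounds the volume of the difference of two $\wg$-limits by the lower limit of the volumes of the differences. For general nested sequences this bound is false. Take
$$D=\,]0,1[\,,\qquad A_k=D\sm\bigcup_{j=0}^{k-1}\Big[\frac jk,\frac jk+\frac1{k^2}\Big].$$
Then $|D\sm A_k|=1/k\to0$. On the other hand $w_{A_k}\le1/(8k^2)$, so $A_k$ $\wg$-converges to the empty set, while the constant sequence $D$ converges to $D$.
\end{rema}

\begin{exam}\label{ecrack}{\bf The limit may have a crack.}
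We show that, in the second part of Definition \ref{dwg}, ``a.e. equal'' cannot be replaced by ``q.e. equal'' without losing existence. Let $D=\,]-1,2[$, let $U_r=D\sm[0,r]$ for $r\ge0$, and set
$$F(\Om)=\inf\Big\{\frac{(1+r)^2}2\ :\ r\ge0,\ U_r\sq\Om\Big\},\qquad M_0=U_1,$$
with $\inf\emptyset=+\infty$. The infimum is attained when it is finite, because $U_r=\bigcup_{s>r}U_s$.

Clearly $F$ is decreasing. To check lower semicontinuity, let $w_{\Om_k}\rightharpoonup w$ and let $r\ge0$ satisfy $\liminf_kF(\Om_k)<(1+r)^2/2$. Then $U_r\sq\Om_k$ for infinitely many $k$, so $w\ge w_{U_r}>0$ on $U_r$ by Lemma \ref{lcomp}. Hence $F(\{w>0\})\le(1+r)^2/2$, as required.

Assume that $M_\eps^n=U_r$ a.e., with $0<r\le1$, and let $M$ be a minimizer in \eqref{eeuler}. Since $U_r\sq M$ a.e., there is $s\in[0,r]$ with $\haz F(M)=(1+s)^2/2$ and $U_s\sq M$ a.e. Comparison with $U_s$ forces $M=U_s$ a.e. Comparison with the other sets $U_\sigma$ shows that $s$ minimizes
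$$\sigma\mapsto\frac{(1+\sigma)^2}2+\frac{(r-\sigma)^2}{2\eps}\qquad\hbox{on }[0,r].$$
Thus $1+s=(1+r)/(1+\eps)$ whenever this ratio exceeds $1$. Every discrete flow therefore satisfies
$$M_\eps^n=U_{r_n}\hbox{ a.e.},\qquad r_n=2(1+\eps)^{-n}-1,$$
as long as $r_n>0$.

Now take $t=\log2$ and $n=[t/\eps]$. Then $(1+\eps)^n$ is smaller than $2$ and tends to $2$ as $\eps\to0$, so $r_n$ is positive and tends to zero. Consequently $\Om(M_\eps(t))=U_{r_n}$. The torsion functions of these sets consist of two explicit parabolas and converge to $w_{U_0}$. The $\wg$-limit is thus $U_0=D\sm\{0\}$, along every sequence $\eps\to0$.

However, $U_0$ is not the quasi-open part of any measurable set $M$. Indeed, $\Om(M)=U_0$ would give $D\sq M$ a.e., and then $\Om(M)=D$ by \eqref{emax}. With the q.e. identification, the set $\GMM(\haz F,\tau_{\wg},M_0)$ would therefore be empty for $T\ge\log2$.
\end{exam}

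The functional of Example \ref{ecrack} is not a spectral one, and the following question remains open to us.
\begin{itemize}
\item For $F=\lambda_1$, can the flow of Theorem \ref{tmain} have a crack, or is $\Om(\om(t))=\om(t)$ q.e. at every time?
\end{itemize}

\end{document}
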